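# Large deviations for Poisson SINR networks: the sharp moment condition and the heavy-tailed regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch, Jahnel, Keeler and Patterson proved a large deviation principle (LDP) for the empirical measure of connectable receivers in a Poisson wireless network. They assume positive noise, bounded path loss, and powers and fadings bounded away from zero and infinity. We prove the LDP for the whole network, at process level, under one moment condition and a mild no-ties condition, and we show that the moment condition is necessary. Their theorem follows in a finer topology. It extends to Rayleigh, log-normal and constant fading, to singular path loss, and to zero noise. For power-law path loss and regular power tails we also prove the LDP when the moment condition fails. The rate function then involves transmitters strong enough to jam a macroscopic region.

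## 1. Model and results

### 1.1 The model

Let $\Lambda_n=[-n/2,n/2)^d$ and let $B_r$ be the closed ball of radius $r$ about $0$. Transmitters $X$, receivers $Y$ and environment $Z$ are independent homogeneous Poisson processes on $\mathbb R^d$, with intensities $\lambda_T,\lambda_R>0$ and $\lambda_E\ge0$.

Transmitters carry i.i.d. powers $P_x$, distributed as $P>0$. Each receiver $y$ carries i.i.d. uniform marks $U_{y,0},U_{y,1},\dots$ Put $U_{xy}=U_{y,k}$ if $x$ is the $k$-th nearest transmitter to $y$, with ties broken lexicographically. These data form one marked Poisson process $\omega$, with law $\mathbb P$.

The noise at $y$ is $w_y=w(U_{y,0})$ for a measurable $w:[0,1]\to[0,\infty]$. Constant $w$ is the main case. The signal from $x$ at $y$ is
$$S_{xy}=P_x\,\Phi(y-x,Z-x,U_{xy})\,\ell(y-x).$$
Here $\ell:\mathbb R^d\to[0,\infty)$ and $\Phi\ge0$ are measurable, and $\Phi(z,\zeta,u)$ depends on $\zeta$ only within a ball whose radius is an increasing function of $|z|$. We assume $\Phi(z,\zeta,u)\le\Phi_0(u)$ for a measurable $\Phi_0:[0,1]\to(0,\infty)$, and write $F=\Phi_0(U)$ with $U$ uniform. The environment is *bounded* if also $\Phi\ge c_0\Phi_0$ for some $c_0>0$.

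Fix $t>0$. The network $G(\omega)$ consists of $\omega$ and the edges
$$x\to y\iff S_{xy}>0\ \text{ and }\ S_{xy}\ge t\Big(w_y+\sum_{x'\ne x}S_{x'y}\Big).$$
Considering the weakest connected signal shows that each receiver has at most $K=1+1/t$ edges (cf. [4]). The *cell* of $x$ is $C_x=\{y-x:x\to y\}$. We study
$$L_n=n^{-d}\sum_{x\in X\cap\Lambda_n}\delta_{C_x},\qquad R_n=n^{-d}\int_{\Lambda_n}\delta_{G(\omega-u)}\,du .$$

Throughout, $Q$ is a stationary law of $\omega$ with finite intensity. Its specific relative entropy is $h(Q)=\lim n^{-d}H(Q_{\Lambda_n}|\mathbb P_{\Lambda_n})$. Let $\hat Q$ be the law of $G$ under $Q$, and let
$$Q^*(\mathcal B)=E_Q\#\{x\in X\cap\Lambda_1:C_x\in \mathcal B\}.$$
By mass transport and the degree bound, $\int\#C\,Q^*(dC)<\infty$. So $Q^*$ is a finite measure on the space $\mathbf N$ of finite subsets of $\mathbb R^d$. Define
$$I(\mu)=\inf\{h(Q):Q^*=\mu\},\qquad \hat I(\nu)=\inf\{h(Q):\hat Q=\nu\}.$$

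We use three topologies, each generated by maps $\mu\mapsto\mu(f)$ with $f$ measurable.

- The topology $\tau$, on finite measures on $\mathbf N$, uses bounded $f$.
- The finer topology $\tau_1$, on finite measures that integrate $\#C$, uses all $f$ with $|f(C)|\le c(1+\#C)$.
- The *local topology*, on laws of networks with receiver degrees at most $K$ and locally finite intensity, uses *tame local* $f$. Such an $f$ depends only on the points, marks and edges inside some cube $W$, and $|f|\le c(1+N_W)$, where $N_W$ is the number of points in $W$.

All LDPs have speed $n^d$ and refer to the $\sigma$-field generated by the same maps.

### 1.2 Known results

To my knowledge, the best previous result on this problem is [1, Theorem 1]. It gives the LDP for $L_n$ in $\tau$ with good rate function $I$, under these assumptions:

- $w$ is a positive constant;
- $\ell$ is bounded, radially decreasing and $o(|z|^{-\alpha})$ for some $\alpha>d$;
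- powers and fadings are bounded away from $0$ and $\infty$;
- the reciprocal fading has a uniformly Lipschitz distribution function.

(In [1] the uniform marks are stored at the transmitters, which gives the same law of $L_n$.) These assumptions exclude Rayleigh fading, the path loss $|z|^{-\alpha}$, zero noise, and the fading-free model simulated in [1].

Other SINR large deviation results concern the interference at one location [5, 6] or high-density limits [7, 8]. General LDPs for geometric functionals [9, 10] rely on near-additivity, finite range or stabilisation. For the volume fraction of Boolean models, exponential moments of the grain volume are used in [11]. Condition (M) below is an analogue.

### 1.3 New results

Define the *footprint* of a transmitter of power $p$ by
$$v(p)=\int\psi(z,p)\,dz,\qquad \psi(z,p)=\mathbb E[1\wedge pF\ell(z)].$$
For a bounded environment, $\mathbb Ev(P)<\infty$ is equivalent to a.s. finite interference, by Campbell's theorem. We use three conditions.

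**(M)** $\mathbb Ee^{sv(P)}<\infty$ for all $s>0$.

**(T)** If $h(Q)<\infty$ and a receiver with independent marks is added at $0$, then $Q$-a.s. no transmitter satisfies $0<S_{x0}=t(w_0+\sum_{x'\ne x}S_{x'0})$.

**(D)** The environment is bounded, $\mathbb EF<\infty$, and for some $c_1>0$ we have $\ell(z')\ge c_1\ell(z)$ whenever $|z|\ge1$ and $|z'|\le2|z|$.

For bounded powers, (M) only says that $v$ is finite. By Lemma 6, (T) holds for all atomless fading, and also for arbitrary i.i.d. fading with the usual path losses.

**Theorem 1.** *Assume (M) and (T).*

*(a) $R_n$ satisfies the LDP in the local topology with good rate function $\hat I$.*

*(b) If $\inf w>0$, then $L_n$ satisfies the LDP in $\tau_1$ with good rate function $I$.*

*(c) If (D) holds, then for any noise, including $w=0$, $L_n$ satisfies the LDP in $\tau$ with good rate function $I$.*

*In (b) and (c), $I$ vanishes only at $\mathbb P^*$.*

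Part (b) contains [1, Theorem 1]. It also gives the LDP for the number of connections per unit volume, which is not a $\tau$-continuous function of $L_n$.

The *power-law model* has $\Phi=\Phi_0$, constant $w\in[0,\infty)$, and $\ell(z)=|z|^{-\alpha}$ with $\alpha>d$ (and $\ell(0)=1$). We put $\gamma=d/\alpha$ and assume $\mathbb EF^\gamma,\mathbb EP^\gamma<\infty$. Then $v(p)$ is a constant multiple of $p^\gamma$, and (T) always holds.

**Theorem 2 (sharpness).** *Suppose $\mathbb Ev(P)<\infty$ but (M) fails.*

*(a) If the environment is bounded and $G$ has an edge with positive probability, then $\hat I$ is not a good rate function. So the conclusion of Theorem 1(a) is false.*

*(b) In the power-law model, $L_n$ satisfies no LDP in $\tau_1$ with any good rate function.*

Thus, in the power-law model with $w>0$, a $\tau_1$-LDP with a good rate function holds **if and only if** $P^{d/\alpha}$ has all exponential moments.

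In $\tau$, an LDP survives beyond this threshold. For a law $\rho$ on $[0,\infty]$ with quantile function $\rho^{-1}$, let $Q^{*\rho}$ be $Q^*$ computed with the noise function $w+\rho^{-1}$. For bounded measurable $g:\mathbf N\to\mathbb R$ put
$$\Pi_\rho(g)=\sup\{Q^{*\rho}(g)-h(Q):\ \text{the powers are bounded by a constant under }Q\}.$$
A *jamming pattern* is a finite set $\xi=\{(u_i,p_i)\}\subset\mathbb R^d\times(0,\infty)$ with distinct $u_i$. It represents transmitters at $nu_i$ with powers $n^\alpha p_i$. Let $\rho_\xi(u)$ be the law of $\sum_ip_iF_i|u-u_i|^{-\alpha}\in[0,\infty]$, where the $F_i$ are independent copies of $F$. Put
$$\Pi_\xi=\int_{\Lambda_1}\Pi_{\rho_\xi(u)}\,du,\qquad c(\xi)=\sum_ip_i^\gamma,$$
$$J_\kappa(\mu)=\inf_\xi\Big\{\kappa\, c(\xi)+\sup_g\big[\mu(g)-\Pi_\xi(g)\big]\Big\}.$$

**Theorem 3 (heavy tails).** *In the power-law model, let $F$ be atomless with $\mathbb EF<\infty$. Suppose that for some $\kappa\in[0,\infty)$ and every $\delta>0$,*
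$$\lim_{p\to\infty}p^{-\gamma}\log\mathbb P\big(p\le P\le(1+\delta)p\big)=-\kappa. \tag{1.1}$$
*Then $L_n$ satisfies the LDP in $\tau$. Its good rate function $I_\kappa$ is the lower semicontinuous envelope of $J_\kappa$. For $\kappa=0$, total blackout has rate zero: $I_0(\lambda_T\delta_\emptyset)=0$.*

For example, take Rayleigh fading, any $w\ge0$, and $\mathbb P(P>p)=e^{-cp^\beta}$. The LDP now holds for every $\beta>0$. Its rate is $I$ for $\beta>d/\alpha$, $I_c$ for $\beta=d/\alpha$, and $I_0$ for $\beta<d/\alpha$. Log-normal powers have $\kappa=0$.

From [1] I take the plan of truncating the interference, using the conditional Poisson structure of the receivers, and applying [2]. The main new steps are Lemmas 7 and 8 and Sections 4 and 5. The small-threshold limit in [1, Theorem 2] is not treated.

## 2. Tools

For a sequence $A=(A_n)$ of random variables put
$$\varphi_n(A_n)=n^{-d}\log\mathbb Ee^{A_n},\qquad \|A\|=\inf\{\varepsilon>0:\limsup_n\varphi_n(|A_n|/\varepsilon)\le1\}.$$
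Since $\varphi_n$ is convex, $\|\cdot\|$ is a monotone seminorm with values in $[0,\infty]$. If $s\|A\|<1$, then $\limsup\varphi_n(s|A_n|)\le s\|A\|$. Also $\|(A_{2n})\|\le2^d\|A\|$.

**Perturbation.** If $\limsup\varphi_n(4|A_n|)\le C$ with $C\ge1$, and $\|A-A'\|<\varepsilon\le1/4$, then
$$\limsup_n|\varphi_n(A_n)-\varphi_n(A_n')|\le3C\varepsilon. \tag{2.1}$$
To see this, apply convexity to $A'=(1-2\varepsilon)A+\varepsilon(2A)+\varepsilon\,\frac{A'-A}{\varepsilon}$. Then exchange $A$ and $A'$, using $\limsup\varphi_n(2|A_n'|)\le(C+1)/2$.

**Poisson counts.** If $D_n$ is conditionally Poisson with mean at most $A_n$, then
$$\|A\|<(e^{1/\varepsilon}-1)^{-1}\ \Longrightarrow\ \|D\|\le\varepsilon. \tag{2.2}$$
In particular, the number of points within bounded distance of $\partial\Lambda_n$ has seminorm zero.

Let $\mathcal L$ be the class of tame local functions of $\omega$, and put $\Sigma_ng=\int_{\Lambda_n}g(\omega-u)\,du$. Suppose $g$ is a sum of local scores over the points in $\Lambda_1$, and the sum of their absolute values is tame. Then $\Sigma_ng$ differs from the corresponding sum over $\Lambda_n$ by a boundary term of seminorm zero. We use this without comment.

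**The Georgii–Zessin theorem** [2, Proposition 2.6 and Theorem 3.1] concerns marked Poisson processes with a Polish mark space. It states that, in the topology generated by $\mathcal L$, the level sets of $h$ are compact and the periodised empirical field satisfies the LDP with rate $h$. Periodisation is a boundary effect of seminorm zero. So Varadhan's lemma gives, for $g\in\mathcal L^k$ and Lipschitz $\Gamma:\mathbb R^k\to\mathbb R$,
$$\lim_n\varphi_n\big(n^d\,\Gamma(n^{-d}\Sigma_ng)\big)=\sup_Q\{\Gamma(Q(g))-h(Q)\}<\infty. \tag{2.3}$$
Taking $\Gamma$ linear yields, for $g\in\mathcal L$, $h(Q)<\infty$ and $s>0$,
$$|Q(g)|\le(1+h(Q))\|\Sigma g\|,\qquad |Q(g)|\le C_{g,s}+h(Q)/s. \tag{2.4}$$
Let $0\le g_j\le g$, all in $\mathcal L$. By (2.4), the suprema of $sQ(g_j)-h(Q)$ can be restricted to one level set. Hence
$$Q(g_j)\to0\text{ uniformly on level sets of }h\ \Longrightarrow\ \|\Sigma g_j\|\to0. \tag{2.5}$$
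By Dini's theorem, this applies whenever $g_j\downarrow0$ pointwise.

Say that $A$ is *represented by* $\bar A:\{h<\infty\}\to\mathbb R$ if there are $g_j\in\mathcal L$ with $\|A-\Sigma g_j\|\to0$ and $Q(g_j)\to\bar A(Q)$ whenever $h(Q)<\infty$.

**Lemma 4.** *(i) Such an $\bar A$ is continuous on level sets of $h$. For vectors of represented sequences, (2.3) holds with $A_n,\bar A(Q)$ in place of $\Sigma_ng,Q(g)$.*

*(ii) If $A^j$ is represented by $\bar A^j$, $\|A-A^j\|\to0$ and $\bar A^j\to\bar A$ pointwise, then $A$ is represented by $\bar A$.*

*Proof.* Apply (2.4) to $g_j-g_l$ and let $l\to\infty$. This gives
$$|Q(g_j)-\bar A(Q)|\le(1+h(Q))\,\|A-\Sigma g_j\|.$$
Continuity and (ii) follow. Together with (2.4), the bound shows that $\Gamma(\bar A(Q))$ and $\Gamma(Q(g_j))$, for large $j$, are at most $C+h(Q)/2$. So the suprema in (2.3) can be restricted to one level set, on which the convergence is uniform. The left-hand sides converge by (2.1). ∎

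The next lemma is the usual Dawson–Gärtner argument [3, §4.6].

**Lemma 5.** *Let a space of measures carry the topology generated by a vector space $\mathcal F$ of functions, and let $J$ be a good rate function on it. Suppose random measures $\mu_n$ satisfy, for all $k$, $f\in\mathcal F^k$ and $z\in\mathbb R^k$, both $\|(n^d\mu_n(f))\|<\infty$ and*
$$\lim_n\varphi_n\big(-n^d|\mu_n(f)-z|\big)=-\inf_\mu\{J(\mu)+|\mu(f)-z|\}.$$
*Then $\mu_n$ satisfies the LDP with rate $J$.*

*Proof.* Replace $(f,z)$ by $(rf,rz)$. By goodness, as $r\to\infty$ the infimum increases to $J_f(z)=\inf\{J(\mu):\mu(f)=z\}$. With $\pi_n=\mathbb P(|\mu_n(f)-z|<\delta)$, we have
$$e^{-r\delta n^d}\pi_n\le\mathbb Ee^{-rn^d|\mu_n(f)-z|}\le\pi_n+e^{-r\delta n^d}.$$
This gives the local upper and lower bounds with rate $J_f$. By exponential tightness, $\mu_n(f)$ satisfies the full LDP. The lower bound for $\mu_n$ follows.

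For the upper bound, let $\mathcal A$ be measurable and let $c$ be smaller than the infimum of $J$ over its closure. Cover $\{J\le c\}$ by finitely many basic open sets disjoint from $\mathcal A$. Their union is $\{\mu:\mu(f)\in O\}$ for one vector $f$ and an open set $O$. Then $\mathbb P(\mu_n\in\mathcal A)\le\mathbb P(\mu_n(f)\notin O)$, and $J_f\ge c$ outside $O$. ∎

## 3. Proof of Theorem 1

**Lemma 6.** *Condition (T) holds in each of these cases:*

*(i) $\Phi(z,\zeta,U)$ has no atom in $(0,\infty)$, for all $z,\zeta$;*

*(ii) $\Phi=\Phi_0$, and $\ell(z)$ is $|z|^{-\alpha}$ or $1\wedge|z|^{-\alpha}$.*

*Proof.* For (i), condition on everything except $U_{x0}$.

For (ii), by stationarity we may average over the position $y$ of the added receiver. For each $y$, the probability of a tie can be computed with one noise variable and one independent copy of $F$ per transmitter, the same for all $y$. Fix these variables and $X$, which is a.s. empty or infinite. By Fubini, it suffices to show that the set of $y$ with a tie is Lebesgue-null.

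There is no tie if $X$ is empty, if the noise is infinite, or if the signal series diverges. Divergence does not depend on $y\notin X$. Otherwise split according to the tied transmitter and, for the bounded path loss, the finite set of transmitters within distance $1$ of $y$. The tie set is then covered by countably many zero sets of functions
$$c+\sum_{x\in X'}c_x|y-x|^{-\alpha},$$
with $X'\subset X$ cofinite and all $c_x\neq0$.

The series converges uniformly on a complex neighbourhood of each point of $\mathbb R^d\setminus X'$, so it is real-analytic there. Each component of $\mathbb R^d\setminus X'$ has a point of $X'$ on its boundary, where the function blows up. So the function vanishes identically on no component, and its zero set is null. ∎

Let $G_b$ be the network in which each receiver ignores all transmitters farther than $b$ away. For $b\ge a$, call a receiver *$(a,b)$-bad* if it has an edge of length at most $a$ in $G_b$ that is absent from $G$. At all other receivers, the edges of length at most $a$ agree in the two networks.

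**Lemma 7.** *Assume (M) and (T), and fix $a$. The seminorm of the number of $(a,b)$-bad receivers in $\Lambda_n$ tends to $0$ as $b\to\infty$.*

*Proof.* **Far field.** Put
$$j_b=\sum_{x\in X\setminus B_b}\psi(-x,P_x),\qquad v_b(p)=\int_{|z|>b}\psi(z,p)\,dz.$$
Then $\Sigma_nj_b=\sum_{x\in X}T(x,P_x)$, where $0\le T(x,p)\le v_b(p)$ and $\int T(x,p)\,dx=n^dv_b(p)$. By convexity, $e^{sT}-1\le(T/v_b)(e^{sv_b}-1)$. The exponential formula for Poisson processes and (M) therefore give
$$\varphi_n(s\Sigma_nj_b)\le\lambda_T\,\mathbb E\big[e^{sv_b(P)}-1\big]\to0\qquad(b\to\infty).$$
Hence $\varepsilon_b:=\|\Sigma j_b\|\to0$. Since $j_b$ is an increasing limit of bounded local functions, (2.4) gives $Q(j_b)\le(1+h(Q))\varepsilon_b$.

**Near ties.** Add a receiver at $0$. For $a\le b\le\infty$, let $g_{b,\delta}(\omega)$ be the probability, over its marks, that some $x\in X\cap B_a$ has $S_{x0}>0$ and
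$$\Big|S_{x0}-t\Big(w_0+\sum_{x'\ne x,\,|x'|\le b}S_{x'0}\Big)\Big|\le t\delta.$$
For finite $b$, this function lies in $\mathcal L$. For $\delta\le1$, the total signal from outside $B_b$ exceeds $\delta$ with probability at most $j_b/\delta$. So the added receiver is bad with probability at most $g_{b,\delta}+j_b/\delta$. For the same reason, if $b'\ge b$,
$$g_{b',\delta}\le g_{b,2\delta}+j_b/\delta,\qquad g_{b,2\delta}\le g_{\infty,3\delta}+j_b/\delta.$$

Put $\delta_b=\sqrt{\varepsilon_b}+1/b$. We claim that $Q(g_{b,\delta_b})\to0$ uniformly on $\{h\le c\}$. Otherwise there are $b_k\to\infty$ and $Q_k$ in this set with $Q_k(g_{b_k,\delta_{b_k}})\ge\varepsilon>0$. Let $Q$ be a cluster point of $(Q_k)$. For fixed $b$ and $\delta$, the two inequalities give
$$\varepsilon\le Q(g_{b,2\delta})+(1+c)\varepsilon_b/\delta\le Q(g_{\infty,3\delta})+2(1+c)\varepsilon_b/\delta.$$
Letting $b\to\infty$ and then $\delta\to0$ contradicts (T).

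By (2.5), $\|\Sigma(g_{b,\delta_b}+j_b/\delta_b)\|\to0$. Given the marked transmitters and the environment, the bad receivers form a Poisson process. Now apply (2.2). ∎

**Proof of (a).** Let $f$ be tame and local with window $W$, and let $a=\operatorname{diam}W$. Then $f\circ G_b\in\mathcal L$, and for every $r$,
$$|f\circ G-f\circ G_b|\le2cr\,\#\{(a,b)\text{-bad receivers in }W\}+2c(1+N_W)\mathbf 1\{1+N_W>r\}.$$
Let $b\to\infty$ and then $r\to\infty$. Lemma 7 and (2.5) give $\|\Sigma(f\circ G-f\circ G_b)\|\to0$.

For $b\ge|x-y|$, the indicator of $x\to y$ in $G_b$ decreases to that in $G$, for every $\omega$. So $Q(f\circ G_b)\to\hat Q(f)$ by dominated convergence. Thus $n^dR_n(f)$ is represented by $Q\mapsto\hat Q(f)$. By Lemma 4, $Q\mapsto\hat Q$ is continuous on level sets, so $\hat I$ is good. Lemmas 4 and 5 give the LDP. ∎

For $|f(C)|\le1+\#C$ put
$$A_n=n^dL_n(f),\qquad A_n^a=\sum_{x\in X\cap\Lambda_n}f(C_x\cap B_a).$$
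The degree bound makes $A_1^a$ a tame local function of the network. By the proof of (a), $A^a$ is represented by $Q^*(f(\cdot\cap B_a))$, which tends to $Q^*(f)$ as $a\to\infty$. By Lemmas 4 and 5, parts (b) and (c) follow once we show, for the respective test functions, that
$$\|A-A^a\|\to0\qquad(a\to\infty). \tag{3.1}$$
Compactness then also shows that finite infima in the definition of $I$ are attained. Since $h$ vanishes only at $\mathbb P$, $I$ vanishes only at $\mathbb P^*$.

**Proof of (b).** Let $E_n^a$ count the edges longer than $a$ that start in $\Lambda_n$. Every edge has $S_{xy}\ge t\inf w$. So the number of receivers of these edges is conditionally Poisson, with mean at most $C\sum_{x\in X\cap\Lambda_n}v_a(P_x)$. By (M), (2.2) and the degree bound, $\|E^a\|\to0$.

If $\#(C_x\cap B_{a'})>r$, then each of these receivers has more than $r$ receivers within distance $2a'$. So, for any $a'$ and $r$ and for large $n$,
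$$\tfrac12|A_n-A_n^a|\le(1+r)E_n^a+E_n^{a'}+K\,\#\{y\in Y\cap\Lambda_{2n}:Y(y+B_{2a'})>r\}.$$
Let $a\to\infty$, then $r\to\infty$ using (2.5), and then $a'\to\infty$. This proves (3.1). ∎

Without noise, weak signals can form edges, and long edges must be controlled geometrically. Let $X^q$ be the set of transmitters with power in $[1/q,q]$. Let $G^q$ be the noise-free network formed by their signals alone. Every edge of $G$ starting in $X^q$ is an edge of $G^q$.

Let $D_n^{q,a}$ count the $x\in X\cap\Lambda_n$ that either lie outside $X^q$ or have an edge longer than $a$ in $G^q$. For bounded $f$ we have $|A_n-A_n^a|\le2\sup|f|\,D_n^{q,a}$. So the next lemma **proves (c)**. It needs no moment assumption on $P$.

**Lemma 8.** *Under (D), $\lim_{q\to\infty}\lim_{a\to\infty}\|D^{q,a}\|=0$.*

*Proof.* By (2.2), the transmitters outside $X^q$ contribute a seminorm that tends to $0$ as $q\to\infty$. Fix $q$ such that $X^q$ has intensity $\lambda>0$. For $x\in X^q$, let $r_k(x)$ be the distance to its $k$-th nearest neighbour in $X^q$.

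**Screening.** If $|y-x|\ge1\vee r_k(x)$, these $k$ neighbours lie within $2|y-x|$ of $y$. By (D), given the transmitters and the environment, $x\to y$ in $G^q$ has probability at most
$$\theta_k=\mathbb P\big(F_0\ge c(F_1+\dots+F_k)\big),\qquad c=tc_0c_1q^{-2}.$$
With $m=\mathbb E[1\wedge F]/2$, we have $\theta_k\le\mathbb P(F\ge cmk)+\mathbb P(F_1+\dots+F_k<mk)$. The first term is summable because $\mathbb EF<\infty$, and the second decays exponentially. Thus $\sigma_k=\theta_{k-1}-\theta_k\ge0$ satisfies $\sum_kk\sigma_k<\infty$.

**Packing.** Let $r_*$ be the least integer at least $n\sqrt d$ such that $X^q(B_r)\ge\lambda|B_r|/2$ for all integers $r\ge r_*$. Poisson lower tails give $\mathbb P(r_*>r)\le Ce^{-r^d/C}$ for integers $r\ge n\sqrt d$. Hence $\|r_*^d\|<\infty$. We claim that for all $k$,
$$\sum_{x\in X^q\cap\Lambda_n}r_k(x)^d\le Ck\big(r_*^d+X(\Lambda_n)\big). \tag{3.2}$$

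The open balls with centres $x$ and radii $r_k(x)/2$ cover each point at most $k$ times. Otherwise the centre $x$ of the largest such ball would have $k$ neighbours closer than $r_k(x)$. The balls with $x\in\Lambda_n$ and $r_k(x)\le4r_*$ lie in $B_{3r_*}$, so these points contribute at most $k6^dr_*^d$.

If $r_k(x)>4r_*$, put $r=\lfloor r_k(x)/2\rfloor\ge r_*$. Then $B_r$ lies in the open ball of radius $r_k(x)$ about $x$, which contains at most $k$ points of $X^q$. Hence $\lambda|B_r|/2\le k$, and $r_k(x)^d\le Ck$. This proves (3.2).

**Conclusion.** Fix $k_0$ and $a\ge1$. A set of diameter at most $a$ contains at most $k_0$ points with $r_{k_0}(x)>a$. So, for $n\ge a$, $\Lambda_n$ contains at most $Ck_0(n/a)^d$ such points.

Consider the receivers joined to the remaining points of $X^q\cap\Lambda_n$ by an edge of $G^q$ longer than $a$. Their number is conditionally Poisson, with mean at most
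$$\lambda_R|B_1|\sum_x\sum_{k\ge k_0}\theta_k\big(r_{k+1}(x)^d-r_k(x)^d\big)\le\lambda_R|B_1|\sum_{k>k_0}\sigma_k\sum_xr_k(x)^d.$$
By (3.2), this has seminorm at most $C\sum_{k>k_0}k\sigma_k$. Apply (2.2) and the degree bound, then let $a\to\infty$ and $k_0\to\infty$ in that order. ∎

## 4. Proof of Theorem 2

Choose $s$ with $\mathbb Ee^{sv(P)}=\infty$. The function $v$ is finite, concave, increasing and unbounded. So there are $p_k\to\infty$ with
$$\mathbb P(P\ge p_k)\ge e^{-2sv(p_k)}. \tag{4.1}$$

**(a)** Fix $m>0$. Obtain $Q_k$ from $\mathbb P$ by adding an independent Poisson process of transmitters, of intensity $\theta_k=m/v(p_k)\to0$, with powers distributed as $P$ given $P\ge p_k$. With $\pi_k=\lambda_T\mathbb P(P\ge p_k)$,
$$h(Q_k)=(\pi_k+\theta_k)\log(1+\theta_k/\pi_k)-\theta_k\le\theta_k\log(1+\theta_k/\pi_k),$$
which is bounded by (4.1). If $\hat I$ were good, $(\hat Q_k)$ would have a cluster point of the form $\hat Q$. Since $Q_k\to\mathbb P$ on local events, necessarily $Q=\mathbb P$.

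At a receiver $y$, the added transmitters contribute a signal of at least $c_0\sum_x\big(1\wedge P_x\Phi_0(U_{xy})\ell(y-x)\big)$. This Poisson sum has finite mean at least $m$, and its variance is at most its mean. By Chebyshev's inequality, it is below $m/2$ with probability at most $4/m$.

Take a cube $W$ that contains an edge with positive $\mathbb P$-probability. With probability tending to one, no added transmitter lies in $W$. Therefore
$$\limsup_k\hat Q_k(\text{some edge in }W)\le\frac{4\lambda_R|W|}m+\mathbb P\big(\exists\,x,y\in W:\ S_{xy}\ge tc_0m/2\big).$$
For large $m$, this is smaller than $\hat{\mathbb P}(\text{some edge in }W)$. So $\hat{\mathbb P}$ is not a cluster point, a contradiction.

**(b)** Suppose the LDP holds in $\tau_1$ with a good rate function. Put $f_r(C)=\#(C\setminus B_r)$. By Dini's theorem, $\mu(f_r)\to0$ uniformly on level sets. Hence
$$\lim_{r\to\infty}\limsup_nn^{-d}\log\mathbb P\big(L_n(f_r)\ge\lambda_R/2\big)=-\infty. \tag{4.2}$$

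Let $T<\infty$ be the total signal at a fixed location, taken independent of $F$. Choose $m$ with $\mathbb P(md^{-\alpha/2}F<t(w+T))\le1/8$, and put $n=\lfloor(p_k/m)^{1/\alpha}\rfloor$. By (4.1) and $\mathbb EP^\gamma<\infty$, with probability at least $e^{-Cn^d}$ the box $\Lambda_n$ contains exactly one transmitter of power at least $p_k$.

Given this event, the other transmitters are stochastically dominated by $X$. So the strong transmitter fails to reach at most $\lambda_Rn^d/8$ receivers of $\Lambda_n$ in expectation. By Markov's inequality, for each $r$ and large $k$, we have $L_n(f_r)\ge\lambda_R/2$ with conditional probability at least $1/3$. As $C$ does not depend on $r$, this contradicts (4.2). ∎

## 5. Proof of Theorem 3

Fix a bounded measurable $f:\mathbf N\to\mathbb R^k$ and $z\in\mathbb R^k$. Constants in $O(\varepsilon)$ depend only on $f,z,\lambda_T$. For any network put
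$$A_n=\sum_{x\in\Lambda_n}f(C_x),\qquad H_n=|A_n-n^dz|.$$
Since $|A_n|\le\sup|f|\,X(\Lambda_n)$, (2.1) applies uniformly to all networks below. For a functional $\Psi$ on bounded functions, put $\Psi^\sharp=\max_{|s|\le1}\{s\cdot z-\Psi(s\cdot f)\}$. The main task is to prove, for the original network, that
$$\lim_n\varphi_n(-H_n)=-\Theta,\qquad\Theta=\inf_\xi\{\kappa c(\xi)+\Pi_\xi^\sharp\}. \tag{5.1}$$

### 5.1 Networks with extra noise

We realise all networks with the same points and the same i.i.d. fadings $F_{xy}$. Conditioning on $X$ includes the powers.

The laws on $[0,\infty]$ form a compact metric space $\mathcal R$ under $\mathsf d(\rho,\rho')=\inf\mathbb E|e^{-N}-e^{-N'}|$. The infimum is over couplings and is attained by the quantile coupling. A *noise field* is a measurable map $\varrho:\mathbb R^d\to\mathcal R$. The network $(p,\varrho)$ keeps only the transmitters of power at most $p$, and gives $y$ the extra noise $\varrho(y)^{-1}(U_{y,0})$.

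For a constant field $\rho$, this network satisfies (M), (T) and (D). Its specific entropy is $h-\lambda_T\mathbb P(P>p)$, on laws with powers at most $p$. So Section 3 and Lemma 4 give
$$\Pi_\rho(g)=\lim_{p\to\infty}\Pi^p_\rho(g),\qquad \Pi^p_\rho(g):=\lim_n\varphi_n\Big(\sum_{x\in\Lambda_n}g\big(C^{p,\rho}_x\big)\Big). \tag{5.2}$$
In particular, $\Pi_\rho$ is convex and $\lambda_T(e^{\inf g}-1)\le\Pi_\rho(g)\le\lambda_T(e^{\sup g}-1)$. For $g=s\cdot f$, both limits are uniform in $|s|\le1$, by convexity.

A *$q$-variant* keeps the transmitters of power at most $p$, for some $p\in[q,\infty]$. It also adds at each $y$ a noise that is a function of $X$, $y$, $U_{y,0}$ and the fadings $F_{xy}$ with $P_x>q$. Let $N_y$ be this extra noise plus the signal from the kept transmitters of power above $q$. For two $q$-variants put
$$\Delta_n=n^{-d}\int_{\Lambda_{2n}}\mathbb E\big[|e^{-N_y}-e^{-N'_y}|\;\big|\;X\big]\,dy,$$
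where the expectation is over the marks of a receiver added at $y$.

**Lemma 9 (stability).** *For each $\varepsilon>0$ there are $q,a,\eta>0$ such that $\|D^{q,a}\|<\varepsilon$ and any two sequences of $q$-variants satisfy*
$$\big\|(A_n-A_n')\mathbf 1\{\Delta_n\le\eta\}\big\|=O(\varepsilon).$$

*Proof.* Choose $q,a$ by Lemma 8. In any $q$-variant, edges from $X^q$ are edges of $G^q$. Let $M_n$ count the receivers in $\Lambda_{2n}$ at which the variants differ in some edge from $X^q$ of length at most $a$. For large $n$,
$$|A_n-A_n'|\le2\sup|f|\,(D_n^{q,a}+2KM_n).$$

For $x\in X^q$, the edge $x\to y$ is present exactly when $e^{-S_{xy}/t}\le e^{-w-T}e^{-N_y}$. Here $T$ is the signal from the other transmitters of power at most $q$. Given $X$, the signal $S_{xy}$ is independent of $(T,N_y,N_y')$. Put
$$c_\delta(u)=\sup_r\mathbb P(r\le e^{-uF/t}\le r+\delta),\qquad g_\delta=1\wedge\sum_{x\in X\cap B_a}c_\delta(P_x\ell(x)).$$
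Split according to whether $|e^{-N_y}-e^{-N'_y}|>\delta$. This shows that, given $X$, $M_n$ is Poisson with mean at most $\lambda_R(\Sigma_{2n}g_\delta+n^d\Delta_n/\delta)$.

Since $F$ is atomless, $g_\delta\downarrow0$ as $\delta\downarrow0$. By (2.5) and (2.2), we can choose first $\delta$ and then $\eta$ so that $\|KM_n\mathbf 1\{\Delta_n\le\eta\}\|\le\varepsilon$. ∎

Applying Lemma 9 to constant fields, with (2.1) and (5.2), gives
$$\mathsf d(\rho,\rho')\le2^{-d}\eta\ \Longrightarrow\ \max_{|s|\le1}|\Pi_\rho(s\cdot f)-\Pi_{\rho'}(s\cdot f)|=O(\varepsilon). \tag{5.3}$$
So $\Pi_\rho$ is continuous in $\rho$. For arbitrary $\rho,\rho'$, the maximum in (5.3) is at most $O(\varepsilon)+C_\varepsilon\mathsf d(\rho,\rho')$.

Call $\varrho$ *$m$-slow* if $\mathsf d(\varrho(y),\varrho(y'))\le1/m$ whenever $|y-y'|\le m\sqrt d$.

**Lemma 10.** *For each $m$ there is $p$ with the following property. For every deterministic countable family $(x_i,p_i)$ with all $p_i\ge p$, the law of $\sum_ip_iF_i|y-x_i|^{-\alpha}$ is an $m$-slow field.*

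*Proof.* Couple the sums $N,N'$ at $y,y'$ by using the same $F_i$. If no $x_i$ is within distance $r$ of $y$, corresponding terms have ratio $1+o(1)$ as $r\to\infty$, uniformly. Since $|e^{-u}-e^{-u'}|\le|\log(u/u')|$, a large $r$ settles this case.

Otherwise both sums are at least $pF_i(r+m\sqrt d)^{-\alpha}$ for some fixed $i$. Then $\mathsf d\le\mathbb E\exp(-pF(r+m\sqrt d)^{-\alpha})$, which is small for large $p$. ∎

**Lemma 11 (slow fields).** *For each $\varepsilon>0$ and all sufficiently large $p$ there is $m=m(p)$ such that, for all large $n$ and every $m$-slow field $\varrho$,*
$$\varphi_n(-H_n^{p,\varrho})=-\Big(n^{-d}\int_{\Lambda_n}\Pi_{\varrho(y)}\,dy\Big)^\sharp+O(\varepsilon).$$

*Proof.* Take $q,a,\eta$ from Lemma 9 and a finite $2^{-d-1}\eta$-net $\mathcal R_0\subset\mathcal R$. Let $p\ge q$ be so large that $|\Pi^p_\rho(s\cdot f)-\Pi_\rho(s\cdot f)|\le\varepsilon$ for $\rho\in\mathcal R_0$ and $|s|\le1$.

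Consider the receivers in $\Lambda_{2n}$ that are $(a,b)$-bad in at least one of the networks $(p,\rho)$ with $\rho\in\mathcal R_0$. By Lemma 7, we can fix $b$ so that their number has seminorm below $\varepsilon/K$.

It suffices to treat an arbitrary sequence of $m$-slow fields $\varrho_n$. Tile $\mathbb R^d$ by cubes of side $m\ge2^{d+1}/\eta$. On each cube, replace $\varrho_n$ by a constant *label* in $\mathcal R_0$ within distance $2^{-d}\eta$. By Lemma 9 and (5.3), this changes both sides by $O(\varepsilon)$.

For a cube $W$ with label $\rho$, let $V_W$ be the sum of $f(C_x\cap B_a)$ over the kept $x\in W$ farther than $a+b$ from $\partial W$. Here cells are computed in the truncation $G_b$ of the network $(p,\rho)$. Each $V_W$ depends only on the configuration in $W$, so the $V_W$ are independent.

The transmitters near cube boundaries have a Poisson count with mean at most $Cn^d(a+b)/m$. By the choice of $q,a,b$, for large $m$ we therefore have
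$$\Big\|A_n-\sum_{W\subset\Lambda_n}V_W\Big\|=O(\varepsilon). \tag{5.4}$$
The same comparison, for a sequence indexed by $m$, gives $\|(A_m^{p,\rho}-V_{\Lambda_m})_m\|=O(\varepsilon)$ when $\Lambda_m$ has label $\rho$. So for large $m$, the function $\Psi_\rho(s)=\varphi_m(s\cdot V_{\Lambda_m})$ is within $O(\varepsilon)$ of $\Pi_\rho(s\cdot f)$. This holds uniformly in $\rho\in\mathcal R_0$ and $|s|\le1$, because these functions are convex and uniformly bounded on $|s|\le2$.

Fix such an $m$. Every subsequence has a further subsequence along which the label frequencies converge, say to $\nu$. The function $\Psi=\sum_\rho\nu(\rho)\Psi_\rho$ is finite and differentiable. The Gärtner–Ellis theorem, Varadhan's lemma [3] and Fenchel duality give
$$-\varphi_n\Big(-\Big|\sum_WV_W-n^dz\Big|\Big)\to\inf_{z'}\{\Psi^*(z')+|z'-z|\}=\max_{|s|\le1}\{s\cdot z-\Psi(s)\},$$
where $\Psi^*$ is the Legendre transform. Now use (5.4) and (2.1). ∎

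### 5.2 The upper bound in (5.1)

The idea is to find a range of powers whose removal has little effect. Transmitters above that range then act as slowly varying noise for those below it.

Fix $\varepsilon$, take $q,\eta$ from Lemma 9, and let $l\ge2^d/\eta$ be an integer. Choose large levels $q\le\pi_0<\dots<\pi_l$ such that Lemma 11 applies to each $\pi_j$, and powers above $\pi_{j+1}$ generate $m(\pi_j)$-slow fields. Lemma 10 makes this possible.

Let $T_y^j$ be the total signal at $y$ from powers above $\pi_j$. For $j<l$, variant $j$ keeps the powers up to $\pi_j$ and has extra noise $T_y^{j+1}$. Its discrepancy from the original network satisfies
$$\Delta_n^j\le n^{-d}\int_{\Lambda_{2n}}\mathbb E\big[e^{-T_y^{j+1}}-e^{-T_y^j}\mid X\big]\,dy.$$
These bounds telescope to at most $2^d$. So $\Delta_n^j\le\eta$ for some $j=j(X,n)$.

A maximum of finitely many nonnegative sequences has the maximum of their seminorms. Lemma 9 therefore gives $\|H_n-H_n^{j(X,n)}\|=O(\varepsilon)$. By (2.1),
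$$\limsup_n\varphi_n(-H_n)\le\max_{j<l}\limsup_n\varphi_n(-H_n^j)+O(\varepsilon).$$

Fix $j$ and let $\xi_n=\{(x/n,P_x/n^\alpha):P_x>\pi_{j+1}\}$. Extend the definitions of $\rho_\xi$ and $\Pi_\xi$ to such infinite patterns. Given $\xi_n$, variant $j$ has the law of the network $(\pi_j,\rho_{\xi_n}(\cdot/n))$. By Lemma 11, for large $n$,
$$\varphi_n(-H_n^j)\le\varphi_n(-n^d\Pi_{\xi_n}^\sharp)+O(\varepsilon). \tag{5.5}$$

**The case $\kappa=0$.** Approximate $\xi_n$ by finite subsets. By (5.3) and bounded convergence, $\Pi^\sharp_{\xi_n}\ge\Theta$. This gives the upper bound.

**The case $\kappa>0$.** Summing (1.1) over geometric intervals shows that $\mathbb Ee^{sP^\gamma}<\infty$ for $s<\kappa$. Let $\xi_n'$ be the part of $\xi_n$ located in $\Lambda_L$, and put
$$V_n=\sum_{x\notin\Lambda_{Ln},\,P_x>\pi_{j+1}}\ \int_{\Lambda_n}\psi(y-x,P_x)\,dy.$$
The average over $\Lambda_1$ of $\mathsf d(\rho_{\xi_n},\rho_{\xi'_n})$ is at most $n^{-d}V_n$. Use the bound following (5.3), together with $\Pi^\sharp_{\xi'_n}\ge0$ and the definition of $\Theta$. This gives
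$$n^d\Pi_{\xi_n}^\sharp\ge(1-\varepsilon)\Big(n^d\Theta-\kappa\sum_{x\in\Lambda_{Ln},\,P_x>\pi_{j+1}}P_x^\gamma\Big)-C_\varepsilon V_n-O(\varepsilon)n^d.$$

Since $\psi$ is radially decreasing away from $0$, each term of $V_n$ is at most $v(P_x)/|B_{(L-1)/2}|$. Choose $L$, independently of the levels, so that $C_\varepsilon$ times this bound is at most $\kappa P_x^\gamma/2$. The inner and outer transmitters are independent. The exponential formula and $e^u-1\le ue^u$ now bound (5.5) by
$$-\Theta+O(\varepsilon)+\lambda_TL^d\,\mathbb E\big[e^{(1-\varepsilon)\kappa P^\gamma};P>\pi_0\big]+\lambda_TC_\varepsilon\,\mathbb E\big[v(P)e^{\kappa P^\gamma/2};P>\pi_0\big].$$
The last two terms are below $\varepsilon$ if $\pi_0$ was chosen large enough. Let $\varepsilon\to0$.

### 5.3 The lower bound in (5.1)

Fix $\xi=\{(u_i,p_i)\}$ and $\varepsilon$, and take $q,\eta$ from Lemma 9. Choose $p\ge q$ so large that Lemma 11 applies and $2^d\lambda_T\mathbb E[v(P);P>p]\le\eta/4$. Put $\delta=2^{-d-2}\eta$. Let $\mathcal E_n$ be the event that:

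1. each set $(nu_i+B_1)\times[n^\alpha p_i,(1+\delta)n^\alpha p_i]$ contains exactly one marked transmitter, called $x_i$;
2. the transmitters of power above $p$ outside these sets satisfy $\sum_x\int_{\Lambda_{2n}}\psi(y-x,P_x)\,dy\le\eta n^d/2$.

The two conditions are independent, and the second has probability at least $1/2$ by Markov's inequality. By (1.1), $n^{-d}\log\mathbb P(\mathcal E_n)\to-\kappa c(\xi)$.

On $\mathcal E_n$, compare the original network with the variant that keeps the powers up to $p$ and has extra noise $\sum_ip_iF_{x_iy}|y/n-u_i|^{-\alpha}$. If $y$ is farther than $\sqrt n$ from every $nu_i$, the ratio of $S_{x_iy}$ to the $i$-th term lies in $[1-o(1),1+\delta+o(1)]$. Hence, for large $n$,
$$\Delta_n\le\eta/2+2^d\delta+o(1)\le\eta .$$
By Lemma 9 and (2.1), replacing the network by this variant on $\mathcal E_n$ changes $\varphi_n(-H_n)$ by $O(\varepsilon)$.

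Given $\mathcal E_n$, the variant has the law of $(p,\rho_\xi(\cdot/n))$. By Lemma 10, this field is $m(p)$-slow for large $n$. Restricting the expectation to $\mathcal E_n$ and using Lemma 11 gives
$$\liminf_n\varphi_n(-H_n)\ge-\kappa c(\xi)-\Pi_\xi^\sharp-O(\varepsilon).$$
This completes the proof of (5.1).

### 5.4 The rate function

**Goodness.** Put $\bar\Pi=\sup_\rho\Pi_\rho$. For $c\ge0$, let $\mathcal K_c$ be the set of linear functionals $\mu$ on bounded measurable functions with $\mu\le\bar\Pi+c$. By Tychonoff's theorem, $\mathcal K_c$ is compact for pointwise convergence. We show that its elements are finite measures.

They are positive, since $\bar\Pi(sg)\le0$ for $g\le0$ and all $s>0$. Next let $\mathcal B_j\downarrow\emptyset$ be measurable subsets of $\mathbf N$. In any network $(p,\rho)$ with $p\ge q$, the number of $x\in\Lambda_n$ with $C_x\in\mathcal B_j$ is at most
$$D_n^{q,a}+\#\{x\in X\cap\Lambda_n:\text{ some subset of }(Y-x)\cap B_a\text{ belongs to }\mathcal B_j\}.$$
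By (2.5), the seminorm of the second term tends to $0$ as $j\to\infty$. With Lemma 8 and (5.2), this gives $\bar\Pi(s\mathbf 1_{\mathcal B_j})\to0$ for each $s>0$. So $\limsup_j\mu(\mathcal B_j)\le c/s$ for all $s$, and $\mu$ is countably additive.

The set $\mathcal K_c$ is a level set of the lower semicontinuous function $\sup_g[\mu(g)-\bar\Pi(g)]$, which is at most $J_\kappa$. Hence $\{I_\kappa\le c\}$ is a closed subset of $\mathcal K_c$, and $I_\kappa$ is good.

**Identification.** Fix $\xi$ and $z'$, and suppose $c=\sup_s\{s\cdot z'-\Pi_\xi(s\cdot f)\}$ is finite. Then $s\cdot f\mapsto s\cdot z'$ is a well-defined linear functional, dominated by the convex function $\Pi_\xi+c$. By Hahn–Banach, it extends to all bounded measurable functions under the same bound. The extension lies in $\mathcal K_c$, so it is a finite measure. The reverse inequality being immediate, we obtain
$$\sup_s\{s\cdot z'-\Pi_\xi(s\cdot f)\}=\inf_{\mu:\,\mu(f)=z'}\ \sup_g\,[\mu(g)-\Pi_\xi(g)].$$
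Fenchel duality now gives $\Theta=\inf_\mu\{J_\kappa(\mu)+|\mu(f)-z|\}$. The penalty term is continuous, so $J_\kappa$ may be replaced by $I_\kappa$. The LDP follows from (5.1) and Lemma 5.

**Blackout.** Let $\kappa=0$ and $\xi=\{(0,p)\}$. As $p\to\infty$, (5.3) gives, uniformly in $|s|\le1$,
$$\Pi_\xi(s\cdot f)\to\Pi_{\delta_\infty}(s\cdot f)=\lambda_T\big(e^{s\cdot f(\emptyset)}-1\big)\ge\lambda_T\,s\cdot f(\emptyset).$$
So $\Theta=0$ when $z=\lambda_Tf(\emptyset)$, for every $f$. Hence $J_0$ has infimum zero on every neighbourhood of $\lambda_T\delta_\emptyset$, and $I_0(\lambda_T\delta_\emptyset)=0$. ∎
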